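\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{prop}{Proposition}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ft}{\mathbf{t}}
\newcommand{\PD}{\mathrm{PD}^*}

\begin{document}

\title{A short proof of sampling consistency and of the dislocation measure
for the alpha-gamma model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Ford and Winkel proved that alpha-gamma trees are sampling consistent and
found their dislocation measure, in both cases by calculating with an explicit
splitting rule. We deduce both results from one property of the growth rules:
the law of the shape spanned by a fixed set of leaves depends only on the size
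of that set. Discarding one leaf gives sampling consistency. Discarding leaves
1 and 2 gives the dislocation measure.

\emph{AMS 2020 subject classifications: 60J80, 60C05, 60G09.}
\end{abstract}

\section{Introduction}

The \emph{alpha-gamma model} of Chen, Ford and Winkel \cite{CFW} is a
multifurcating version of Ford's alpha model \cite{Ford}. For a finite non-empty
set $B$, let $\bT_B$ be the set of trees that have a {\sc root} of degree 1,
leaves labelled bijectively by $B$, and no vertex of degree 2. Trees grow
upwards from the {\sc root}, and vertices of degree at least 3 are
\emph{branch points}. Erasing the labels of $\ft$ leaves its \emph{shape}
$\ft^\circ$. Write $[n]=\{1,\ldots,n\}$ and fix $0\le\gamma\le\alpha\le1$. There
is only one choice for $T_1\in\bT_{[1]}$ and for $T_2\in\bT_{[2]}$. For $n\ge2$,
the tree $T_{n+1}$ is grown from $T_n$ in three steps:
\begin{enumerate}
\item[(i)] edges ending in a leaf get weight $1-\alpha$, all other edges get
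  weight $\gamma$, and a branch point with $k$ children gets weight
  $(k-1)\alpha-\gamma$;
\item[(ii)] a \emph{site}, meaning an edge or a branch point, is drawn with
  probability proportional to its weight;
\item[(iii)] leaf $n+1$ is joined to this site by a new edge; if the site is an
  edge, it is first subdivided by a new branch point.
\end{enumerate}

For $n\ge2$, the label sets of the subtrees above the lowest branch point form a
partition $\Pi_n$ of $[n]$, the \emph{first split} of $T_n$. The law
$q^{\rm seq}_{\alpha,\gamma}$ of its ranked block sizes is the \emph{splitting
rule}. Dividing the probability of block sizes $n_1,\ldots,n_k$ by the number of
partitions of $[n]$ with these block sizes gives the associated
\emph{exchangeable partition probability function} (EPPF)
$p^{\rm seq}_{\alpha,\gamma}(n_1,\ldots,n_k)$. Following Aldous \cite{Ald} and
Haas et al.\ \cite{HMPW}, one calls $(T_n^\circ,n\ge1)$ \emph{Markov branching}
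if, given the sizes $n_1,\ldots,n_k$, the shapes of these subtrees are
independent copies of $T_{n_1}^\circ,\ldots,T_{n_k}^\circ$. For $k\ge2$, put
\begin{equation}\label{gibbs}
 g(n_1,\ldots,n_k)=a_k\prod_{j=1}^kw_{n_j},\qquad\mbox{where}\quad
 a_k=\prod_{i=1}^{k-2}(i\alpha-\gamma),\quad w_n=\prod_{i=1}^{n-1}(i-\alpha).
\end{equation}

\begin{prop}[Proposition 1(a) in \cite{CFW}]\label{propsplit}
The sequence $(T_n^\circ,n\ge1)$ is Markov branching. If $\alpha<1$, then for
$k\ge2$ and $n=n_1+\cdots+n_k$,
\begin{equation}\label{split}
 p^{\rm seq}_{\alpha,\gamma}(n_1,\ldots,n_k)=
 \Bigg(\gamma+(1-\alpha-\gamma)\sum_{i\ne j}\frac{n_in_j}{n(n-1)}\Bigg)
 \frac{g(n_1,\ldots,n_k)}{w_n}.
\end{equation}
\end{prop}

A Markov branching model, or its splitting rule, is \emph{sampling consistent}
if for each $n\ge2$, deleting a uniform leaf of $T_n^\circ$ and suppressing any
resulting vertex of degree 2 gives a copy of $T_{n-1}^\circ$. Such rules were
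classified in \cite{HMPW} by an integral representation, of which we need only
the following form. Let $\cS^\downarrow_1$ be the set of sequences
$s_1\ge s_2\ge\cdots\ge0$ with sum 1, and set
\[
 \kappa_s(n_1,\ldots,n_k)=
 \sum_{\substack{i_1,\ldots,i_k\ge1\\ \text{distinct}}}\ \prod_{j=1}^ks_{i_j}^{n_j}.
\]
A measure $\nu$ on $\cS_1^\downarrow$ with $\nu(s_1=1)=0$ and
$\int(1-s_1)\nu(ds)<\infty$ is a \emph{dislocation measure} for an EPPF $p$
(with no erosion) if, whenever $k\ge2$ and $n=n_1+\cdots+n_k$,
\begin{equation}\label{rep}
 p(n_1,\ldots,n_k)=\frac1{\widetilde Z_n}\int\kappa_s(n_1,\ldots,n_k)\,\nu(ds),
 \qquad\mbox{where}\quad
 \widetilde Z_n=\int\Big(1-\sum_{i\ge1}s_i^n\Big)\nu(ds).
\end{equation}

The reference measure for the alpha-gamma model is of Poisson--Dirichlet type.
For $0\le\gamma<\alpha<1$, let $\Delta_1\ge\Delta_2\ge\cdots$ be the jumps up to
time 1 of a subordinator with Laplace exponent $u^\alpha$, let
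$\sigma=\sum_i\Delta_i$, and define
\[
 \int f(s)\,\PD_{\alpha,-\alpha-\gamma}(ds)
 =\bE\big(\sigma^{\alpha+\gamma}f(\Delta_1/\sigma,\Delta_2/\sigma,\ldots)\big).
\]
For $0\le\gamma=\alpha<1$, let $\PD_{\alpha,-2\alpha}$ be the image under
$x\mapsto(x,1-x,0,\ldots)$ of the measure $x^{-\alpha-1}(1-x)^{-\alpha-1}dx$ on
$(1/2,1)$. Our aim is a simple proof of the main theorem of \cite{CFW}.

\begin{theo}[Theorem 2 in \cite{CFW}]\label{main}
For all $0\le\gamma\le\alpha\le1$, the rule $q^{\rm seq}_{\alpha,\gamma}$ is
sampling consistent. If $\alpha<1$, then $p^{\rm seq}_{\alpha,\gamma}$ has the
dislocation measure
\[
 \nu_{\alpha,\gamma}(ds)=\Bigg(\gamma+(1-\alpha-\gamma)\sum_{i\ne j}s_is_j\Bigg)
 \PD_{\alpha,-\alpha-\gamma}(ds).
\]
\end{theo}

In the binary case $\gamma=\alpha$, sampling consistency is due to Ford
\cite[Proposition 42]{Ford} and the measure was found in \cite{HMPW}. The proof
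in \cite{CFW} obtains (\ref{split}) from two nested Chinese restaurant processes
and then makes two calculations. The first checks that (\ref{split}) solves a
recursion from \cite{HMPW} that characterises sampling consistency, with a
separate check for $\alpha=1$. The second rewrites the bracket in (\ref{split})
using three families of terms, each of which is matched with a
Poisson--Dirichlet integral.

Chen and Winkel \cite[Proposition 8]{CW} later saw that the \emph{labelled}
split $\Pi_n$ has a simpler law. It is exchangeable except for a factor
$\gamma$ or $1-\alpha$, according as 1 and 2 share a block or not; see also
\cite{PRW}. This shortens the way to (\ref{split}) and explains why
$\nu_{\alpha,\gamma}$ governs the limit $n\to\infty$. We use their observation,
and prove it again in Lemma \ref{labelled}. It does not by itself remove the two
calculations: for other values of the two factors, sampling consistency
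generally fails \cite[Proposition 10]{CW}. We replace both calculations by the
following fact.

\begin{prop}\label{subsets}
Let $0\le\gamma\le\alpha\le1$. For every non-empty $A\subseteq[n]$, the subtree
of $T_n$ spanned by the {\sc root} and $A$, with vertices of degree 2
suppressed, has a shape distributed as $T^\circ_{\#A}$.
\end{prop}

The case $\#A=n-1$ is already stronger than sampling consistency. The case
$A=[n]\setminus\{1,2\}$ yields the dislocation measure: the first split is
exchangeable on these labels, and the density of $\nu_{\alpha,\gamma}$ is the
mean of the factor contributed by the two discarded leaves. The argument uses
neither formula (\ref{split}) nor the results of \cite{HMPW}. Its only outside
tool is the Mecke formula for Poisson processes, which serves to evaluate a
standard integral.

Proposition \ref{subsets} holds because each leaf accounts for exactly one unit
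of weight, and a new leaf attached through that unit can take its place. This
idea has two precedents. First, Forman et al.\ \cite[Section 2.2]{FPRW} use the
same unit of weight in the binary case. They show that deleting a given leaf
preserves the labelled model after a suitable swap of labels, and the binary
case of Proposition \ref{subsets} can be deduced from their lemma. S{\o}rensen
\cite{Sor} extends label swapping to alpha-gamma trees by means of an auxiliary
growth process of semi-planar trees. For shapes we need neither swaps nor planar
structure. Second, Lemma \ref{commute} below is a leaf-by-leaf form of the
commutation relations between up and down steps studied by Fulman \cite{Ful} and
by F\'eray and Rivera-Lopez, whose examples include uniform binary trees
\cite[Section 5.6]{FRL}. What appears to be new here is the direct proof of
Proposition \ref{subsets} and its use to identify $\nu_{\alpha,\gamma}$.

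Section 2 deals with finite trees and proves Propositions \ref{subsets} and
\ref{propsplit}. Section 3 evaluates the Poisson--Dirichlet integral and proves
Theorem \ref{main}. We do not revisit the scaling limits obtained in \cite{CFW}.

\section{Subtrees and first splits of alpha-gamma trees}

\subsection{Notation for restrictions and insertions}

For $\ft\in\bT_B$ and $\varnothing\ne A\subseteq B$, let $\ft|_A\in\bT_A$ be the
subtree spanned by the {\sc root} and $A$, with vertices of degree 2 suppressed.
Then $(\ft|_A)|_{A'}=\ft|_{A'}$ for $A'\subseteq A$, and $T_{n+1}|_{[n]}=T_n$.
Likewise, $\pi|_A$ is the partition of $A$ induced by a partition $\pi$ of $B$.
We write $g(\pi)$ and $\kappa_s(\pi)$ for the values of $g$ and $\kappa_s$ at
the block sizes of $\pi$.

Let $\omega_\ft(x)$ be the weight that rule (i) gives to a site $x$ of $\ft$. If
$\ft$ has $n\ge1$ leaves, then
\begin{equation}\label{total}
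 \sum_x\omega_\ft(x)=n(1-\alpha)+(n-1)\alpha=n-\alpha.
\end{equation}
Indeed, a branch point with $k$ children and the edge below it together weigh
$(k-1)\alpha$, and the numbers $k-1$ add up to $n-1$.

Let $*$ be a label not in $B$. We write $\ft\oplus x$ for $\ft$ with a new leaf
$*$ joined to the site $x$ as in (iii), and $\ft^j$ for $\ft$ with its leaf $j$
renamed $*$.

\subsection{Interchanging insertion and deletion, and the proof of Proposition
\ref{subsets}}

\begin{lemm}\label{commute}
Let $\ft\in\bT_B$ and $\varnothing\ne A\subseteq B$, and put $A^*=A\cup\{*\}$.
For every real function $f$ on $\bT_{A^*}$,
\begin{equation}\label{comm}
 \sum_x\omega_\ft(x)\,f\big((\ft\oplus x)|_{A^*}\big)
 =\sum_y\omega_{\ft|_A}(y)\,f\big(\ft|_A\oplus y\big)
 +\sum_{j\in B\setminus A}f\big(\ft^j|_{A^*}\big),
\end{equation}
where $x$ runs over the sites of $\ft$ and $y$ over those of $\ft|_A$.
\end{lemm}

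\begin{proof}
Suppose first that $B\setminus A=\{j\}$, and let $v$ be the parent of $j$.
Deleting $j$ affects the sites and their weights as follows.
\begin{itemize}
\item If $v$ has at least three children, the edge ending in $j$ disappears and
  the weight of $v$ drops by $\alpha$. The weight lost is $(1-\alpha)+\alpha=1$.
\item If $v$ has two children, the edge ending in $j$, the vertex $v$ and the
  edge below $v$ disappear, while the other edge above $v$ is extended down to
  the parent of $v$. The weight lost is $(1-\alpha)+(\alpha-\gamma)+\gamma=1$.
\end{itemize}
No other weight changes. At every surviving site, inserting $*$ commutes with
deleting $j$, so the surviving weight contributes the first sum on the right of
(\ref{comm}). At every site that disappears or loses weight, inserting $*$ and
then deleting $j$ gives $\ft^j$. So the lost weight contributes $f(\ft^j)$, as
required.

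In general, use induction on $\#(B\setminus A)$, the case $A=B$ being trivial.
Pick $j\in B\setminus A$ and apply the case just proved to $B\setminus\{j\}$ and
the function $f(\,\cdot\,|_{A^*})$. This produces the term $f(\ft^j|_{A^*})$ and
the left side of (\ref{comm}) for the tree $\ft|_{B\setminus\{j\}}$. The
induction hypothesis turns the latter into the remaining terms.
\end{proof}

\begin{proof}[Proof of Proposition \ref{subsets}]
Sets of one or two labels span only one shape, so there is nothing to prove for
them, nor for $n\le2$. Assume the claim for some $n\ge2$. Since
$T_{n+1}|_{[n]}=T_n$, it remains to treat the sets $A\cup\{n+1\}$ with
$A\subseteq[n]$ and $m=\#A\ge2$.

Let $f$ be a function of the shape of a tree. Take expectations in (\ref{comm})
with $\ft=T_n$ and $*=n+1$. The sum over $y$ depends only on the shape of
$T_n|_A$, which is distributed as $T_m^\circ$ by the induction hypothesis. By
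the growth rules and (\ref{total}), its mean is $(m-\alpha)\bE f(T_{m+1})$. Each
of the other $n-m$ terms on the right equals $f(T_n|_{A\cup\{j\}})$ for some
$j$, and has mean $\bE f(T_{m+1})$, again by the induction hypothesis. Hence
\[
 (n-\alpha)\,\bE f\big(T_{n+1}|_{A\cup\{n+1\}}\big)
 =\big((m-\alpha)+(n-m)\big)\,\bE f(T_{m+1}),
\]
and we may cancel $n-\alpha>0$.
\end{proof}

The passage to shapes is essential. For $\alpha=\gamma=0$, the first split of
$T_3$ always separates the two smallest labels, whereas that of
$T_4|_{\{1,3,4\}}$ keeps them together with probability $1/6$.

\subsection{The labelled first split and the proof of Proposition
\ref{propsplit}}

For a partition $\pi$ of $[n]$, $n\ge2$, set
\[
 c(\pi)=\begin{cases}\gamma&\text{if 1 and 2 lie in the same block of $\pi$,}\\
 1-\alpha&\text{otherwise.}\end{cases}
\]

\begin{lemm}[cf.\ Proposition 8 in \cite{CW}]\label{labelled}
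Let $\pi=\{B_1,\ldots,B_k\}$ be a partition of $[n]$ with $k\ge2$.
\begin{enumerate}
\item[\rm(a)] We have $w_n\,\bP(\Pi_n=\pi)=c(\pi)g(\pi)$.
\item[\rm(b)] If $\bP(\Pi_n=\pi)>0$, then given $\Pi_n=\pi$, the trees
  $T_n|_{B_i}$, each relabelled in increasing order, are independent and
  distributed as $T_{\#B_i}$, $i\in[k]$.
\end{enumerate}
\end{lemm}

\begin{proof}
Both claims hold for $n=2$. Assume them for some $n\ge2$, and let $\pi'$ be a
partition of $[n+1]$ with at least two blocks. Recall that
$w_{n+1}=(n-\alpha)w_n$.

The split $\pi'=\{[n],\{n+1\}\}$ occurs exactly when the edge at the {\sc root}
is drawn. This event is independent of $T_n$ and has probability
$\gamma/(n-\alpha)$. As $c(\pi')g(\pi')=\gamma w_n$, both claims follow.

Otherwise, $\pi=\pi'|_{[n]}=\{B_1,\ldots,B_k\}$ has $k\ge2$ blocks, and
$c(\pi')=c(\pi)$. Then $\Pi_{n+1}=\pi'$ exactly when $\Pi_n=\pi$ and the site
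drawn
\begin{itemize}
\item is the lowest branch point, of weight $(k-1)\alpha-\gamma$, in the case
  $\{n+1\}\in\pi'$;
\item lies in the subtree $T_n|_{B_i}$ (including its lowest edge), of weight
  $\#B_i-\alpha$ by (\ref{total}), in the case $B_i\cup\{n+1\}\in\pi'$.
\end{itemize}
By (\ref{gibbs}), $g(\pi')$ is $g(\pi)$ times this weight, which proves (a). The
weight is determined by $\pi'$, so conditioning further on $\Pi_{n+1}=\pi'$ does
not alter the joint law of the subtrees of $T_n$ given $\Pi_n=\pi$. In the first
case a one-leaf subtree is added to them. In the second case the $i$th subtree
takes one step of the growth process and the others are unchanged. This proves
(b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{propsplit}]
By Lemma \ref{labelled}(b), the subtree shapes are conditionally independent
given $\Pi_n$, with the required laws. These laws depend only on the block
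sizes, which gives the Markov branching property. By definition,
$p^{\rm seq}_{\alpha,\gamma}(n_1,\ldots,n_k)$ is the average of
$\bP(\Pi_n=\pi)$ over the partitions $\pi$ with these block sizes. By symmetry,
a proportion $\sum_{i\ne j}n_in_j/(n(n-1))$ of them separate 1 from 2. So
(\ref{split}) follows from Lemma \ref{labelled}(a).
\end{proof}

\section{The dislocation measure of alpha-gamma trees}

\subsection{Paintboxes and a Poisson--Dirichlet integral}

Given $s\in\cS_1^\downarrow$, colour the elements of a finite set independently,
using colour $i$ with probability $s_i$. Then $\kappa_s(\pi)$ is the probability
that the colour classes form the partition $\pi$. This is Kingman's paintbox.
The next formula is known, see \cite{HPW}. For completeness we include its proof
by the usual method for Poisson--Kingman partitions, cf.\ \cite[Chapter 4]{Pit}.

\begin{lemm}\label{moments}
Let $0\le\gamma\le\alpha<1$. There are constants $C_n\in(0,\infty)$, $n\ge2$,
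such that for every partition $\pi$ of $[n]$ with at least two blocks,
\[
 \int\kappa_s(\pi)\,\PD_{\alpha,-\alpha-\gamma}(ds)=C_n\,g(\pi).
\]
\end{lemm}

\begin{proof}
Let $n_1,\ldots,n_k$ be the block sizes, and note that
$w_m=\Gamma(m-\alpha)/\Gamma(1-\alpha)$. If $\gamma=\alpha$, both sides vanish
for $k\ge3$, and for $k=2$ the left side is
\[
 \int_0^1x^{n_1-\alpha-1}(1-x)^{n_2-\alpha-1}dx
 =\frac{\Gamma(1-\alpha)^2}{\Gamma(n-2\alpha)}\,g(\pi).
\]
If $\gamma<\alpha$, the $\Delta_i$ are the points of a Poisson process with
intensity $\Lambda(dx)=\alpha x^{-1-\alpha}dx/\Gamma(1-\alpha)$ on $(0,\infty)$.
The multivariate Mecke formula \cite[Theorem 4.4]{LP} computes the mean of a
non-negative sum over $k$ distinct points by adding points $x_1,\ldots,x_k$ to
the process and integrating against $\Lambda^{\otimes k}$. For $u>0$ it gives
\[
 \bE\Bigg(e^{-u\sigma}\sum_{\substack{i_1,\ldots,i_k\\ \text{distinct}}}
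 \prod_{j=1}^k\Delta_{i_j}^{n_j}\Bigg)
 =\bE(e^{-u\sigma})\prod_{j=1}^k\int_0^\infty x^{n_j}e^{-ux}\Lambda(dx)
 =e^{-u^\alpha}\alpha^ku^{k\alpha-n}\prod_{j=1}^kw_{n_j}.
\]
Integrate this against $u^{r-1}du/\Gamma(r)$, where $r=n-\alpha-\gamma>0$. On
the left, $e^{-u\sigma}$ becomes $\sigma^{\alpha+\gamma-n}$, which gives the
integral in the lemma. On the right we obtain
\[
 \frac{\alpha^{k-1}\Gamma(k-1-\gamma/\alpha)}{\Gamma(r)}\prod_{j=1}^kw_{n_j}
 =\frac{\alpha\Gamma(1-\gamma/\alpha)}{\Gamma(n-\alpha-\gamma)}\,g(\pi).\qedhere
\]
\end{proof}

\subsection{Discarding leaves 1 and 2, and the proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{subsets}, deleting any fixed leaf of $T_n$ leaves a shape
distributed as $T_{n-1}^\circ$. Averaging over the leaf gives sampling
consistency for all $0\le\gamma\le\alpha\le1$.

Now let $\alpha<1$ and $n\ge2$. Put $A=\{3,\ldots,n+2\}$ and
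$\Pi=\Pi_{n+2}|_A$, and let $E$ be the event that $\Pi$ has at least two blocks.
Let $\pi$ be a partition of $A$ with block sizes $n_1,\ldots,n_k$, $k\ge2$. We
show that both sides of (\ref{rep}) equal $\bP(\Pi=\pi\mid E)$.

\emph{The right side.} By Lemmas \ref{labelled}(a) and \ref{moments},
\[
 C_{n+2}w_{n+2}\,\bP(\Pi=\pi)
 =\int\sum_{\pi':\,\pi'|_A=\pi}c(\pi')\kappa_s(\pi')\;
 \PD_{\alpha,-\alpha-\gamma}(ds),
\]
where $\pi'$ runs over partitions of $[n+2]$. In the paintbox, $c(\pi')$ depends
only on the colours of 1 and 2. These are independent of the colours of $A$, and
they differ with probability $\sum_{i\ne j}s_is_j$. The integrand is therefore
$\big(\gamma+(1-\alpha-\gamma)\sum_{i\ne j}s_is_j\big)\kappa_s(\pi)$, and so
\begin{equation}\label{restricted}
 C_{n+2}w_{n+2}\,\bP(\Pi=\pi)=\int\kappa_s(\pi)\,\nu_{\alpha,\gamma}(ds).
\end{equation}
Summing over $\pi\ne\{A\}$ gives $C_{n+2}w_{n+2}\,\bP(E)=\widetilde Z_n$, so
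$\widetilde Z_n$ is finite. It is also positive, because
$\PD_{\alpha,-\alpha-\gamma}$ is a non-zero measure carried by $\{s_1<1\}$,
where the density $\gamma\sum_is_i^2+(1-\alpha)\sum_{i\ne j}s_is_j$ of
$\nu_{\alpha,\gamma}$ is positive. Thus $\bP(E)>0$, and (\ref{restricted}) shows
that $\bP(\Pi=\pi\mid E)$ is the right side of (\ref{rep}) for
$\nu=\nu_{\alpha,\gamma}$. Moreover, $\sum_is_i^2\le s_1$ gives
$\int(1-s_1)\nu_{\alpha,\gamma}(ds)\le\widetilde Z_2<\infty$.

\emph{The left side.} Let $S$ be the shape of $T_{n+2}|_A$. By Proposition
\ref{subsets}, $S$ is distributed as $T_n^\circ$. Condition on any possible
value of $\Pi_{n+2}$ for which $E$ fails, so that $A$ lies in a single block
$B$. By Lemma \ref{labelled}(b), the relabelled tree $T_{n+2}|_B$ is then a copy
of $T_{\#B}$, in which $A$ corresponds to a fixed set of $n$ labels. By
Proposition \ref{subsets} again, $S$ is still distributed as $T_n^\circ$. Hence,
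for every shape $\ft^\circ$,
\[
 \bP(\{S=\ft^\circ\}\cap E)
 =\bP(T_n^\circ=\ft^\circ)-\bP(E^c)\,\bP(T_n^\circ=\ft^\circ)
 =\bP(E)\,\bP(T_n^\circ=\ft^\circ).
\]
On $E$, the partition $\Pi$ is the first split of $T_{n+2}|_A$. So given $E$,
its ranked block sizes have law $q^{\rm seq}_{\alpha,\gamma}$. By
(\ref{restricted}), partitions with the same block sizes are equally likely.
Therefore $\bP(\Pi=\pi\mid E)=p^{\rm seq}_{\alpha,\gamma}(n_1,\ldots,n_k)$,
which proves (\ref{rep}).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ald} D.~Aldous. Probability distributions on cladograms. In
\emph{Random Discrete Structures}, IMA Vol.\ Math.\ Appl.\ 76, pages 1--18.
Springer, 1996.

\bibitem{CFW} B.~Chen, D.~Ford and M.~Winkel. A new family of Markov branching
trees: the alpha-gamma model. \emph{Electron.\ J.\ Probab.}, 14:400--430, 2009.
Statement numbers refer to arXiv:0807.0554.

\bibitem{CW} B.~Chen and M.~Winkel. Restricted exchangeable partitions and
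embedding of associated hierarchies in continuum random trees. \emph{Ann.\
Inst.\ Henri Poincar\'e Probab.\ Stat.}, 49:839--872, 2013. arXiv:0911.5647.

\bibitem{FRL} V.~F\'eray and K.~Rivera-Lopez. Up-down chains and scaling limits:
application to permuton- and graphon-valued diffusions. arXiv:2512.20338, 2025.

\bibitem{Ford} D.~J.~Ford. Probabilities on cladograms: introduction to the
alpha model. arXiv:math/0511246, 2005.

\bibitem{FPRW} N.~Forman, S.~Pal, D.~Rizzolo and M.~Winkel. Projections of the
Aldous chain on binary trees: intertwining and consistency. \emph{Random
Structures Algorithms}, 57:745--769, 2020. arXiv:1802.00862.

\bibitem{Ful} J.~Fulman. Commutation relations and Markov chains. \emph{Probab.\
Theory Related Fields}, 144:99--136, 2009. arXiv:0712.1375.

\bibitem{HMPW} B.~Haas, G.~Miermont, J.~Pitman and M.~Winkel. Continuum tree
asymptotics of discrete fragmentations and applications to phylogenetic models.
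\emph{Ann.\ Probab.}, 36:1790--1837, 2008.

\bibitem{HPW} B.~Haas, J.~Pitman and M.~Winkel. Spinal partitions and invariance
under re-rooting of continuum random trees. \emph{Ann.\ Probab.},
37:1381--1411, 2009.

\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}.
Cambridge University Press, 2018.

\bibitem{Pit} J.~Pitman. \emph{Combinatorial Stochastic Processes}. Lecture
Notes in Math.\ 1875. Springer, 2006.

\bibitem{PRW} J.~Pitman, D.~Rizzolo and M.~Winkel. Regenerative tree growth:
structural results and convergence. \emph{Electron.\ J.\ Probab.}, 19, 2014.
arXiv:1207.3551.

\bibitem{Sor} F.~S{\o}rensen. A down-up chain with persistent labels on
multifurcating trees. arXiv:2008.02761, 2020.

\end{thebibliography}

\end{document}
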